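\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\B}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\RV}{RV}

\title{Angular convergence and regular variation\\ of stationary time series in Banach spaces}
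\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joint regular variation of a stationary time series in a Banach space is known to be equivalent to a pair of conditions: the norm has a regularly varying tail, and the series divided by its norm at time zero converges in distribution given that this norm is large. We determine exactly when the first condition can be deleted. If the angular limit exceeds one in norm with positive probability and its nonzero norms are not confined to a geometric progression, then the tail is automatically regularly varying, with an index, possibly zero, that can be read off from the limit. For every other limit, joint regular variation can fail. When convergence is assumed on the nonnegative time axis only, the necessary and sufficient condition is a Liouville property of a family of killed random walks. We also find all laws that occur as angular limits and, for dominatedly varying tails of positive decrease, all compatible pairs of a tail and a limit.
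\end{abstract}

\section{Introduction}
\label{S:intro}

An extreme episode in a functional time series, say a storm recorded over a region on successive days, has a size and a shape. The theory of regular variation makes one assumption about each. Let $(X_t)_{t\in\ZZ}$ be a stationary time series in a separable Banach space. The \emph{radial} assumption is that $V(u)=\Pr(\norm{X_0}>u)$ is regularly varying with index $-\alpha<0$. The \emph{angular} assumption is that, in the product topology,
\begin{equation}
\label{E:angular}
 \law\bigl((X_t/\norm{X_0})_{t\in\ZZ}\,\big|\,\norm{X_0}>u\bigr)\dto(\Theta_t)_{t\in\ZZ}\qquad(u\to\infty).
\end{equation}
By the main theorem of \citet[Theorem~3.1]{MS10}, which extends the finite-dimensional result of \citet{BS09}, the two assumptions together are equivalent to joint regular variation. The limit is then called the spectral process. It obeys the time-change formula, and it is enough to check \eqref{E:angular} for $t\ge0$.

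The criterion has since been carried over to star-shaped metric spaces \citep{SZM17}, to nonstationary series \citep{DHS18}, to c\`adl\`ag random fields \citep{BHS22} and to scalings with several parameters \citep{H26}; see \citet{BMM25} for regular variation on topological spaces. In the other direction, \citet{J19} and \citet{DHS18} proved that every process obeying the time-change formula is a spectral process. All versions of the criterion known to us keep a radial assumption. Where regular variation is derived rather than assumed, as in \citet{K73}, \citet{G91} or \citet{DM25}, the argument rests on a particular recursion or transition kernel.

Our aim is to decide when the radial assumption can be deleted, with nothing but stationarity in its place. Sometimes it cannot: independent copies of an unbounded positive random variable satisfy \eqref{E:angular} whatever their tail. But an episode containing two large observations whose norms have ratio $g$ can be counted from either of them. Stationarity equates the two counts, and this ties $V(gu)$ to $V(u)$.

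Let $G$ be the closed multiplicative group generated by the nonzero values of the norms $\norm{\Theta_t}$, and suppose that $\Pr(\norm{\Theta_s}>1)>0$ for some $s$. We show that \eqref{E:angular} alone implies the time-change formula, with the index $\alpha\ge0$ given by
\begin{equation}
\label{E:alpha}
 \E\bigl[\norm{\Theta_s}^\alpha;\ \norm{\Theta_s}>1\bigr]=\Pr(0<\norm{\Theta_{-s}}<1),
\end{equation}
and that $V$ varies regularly along $G$ (Theorem~\ref{T:main}). In the non-arithmetic case, $G=(0,\infty)$, the radial assumption is therefore redundant. For $\alpha>0$ the conclusion is optimal, since every tail that varies regularly along $G$ does occur (Theorem~\ref{T:converse}). Thus convergence to $\Theta$ forces joint regular variation if and only if $\Theta$ obeys the time-change formula with a positive index and $G=(0,\infty)$.

Without the radial assumption, convergence for $t\ge0$ no longer implies convergence for all $t$, and the answer changes. Given the forward limit, a step back in time has a conditional law, which drives a killed random walk. Forward convergence forces joint regular variation if and only if these walks have no nonconstant bounded superharmonic function in common (Theorem~\ref{T:forward}). Under a moment condition, this can be tested on Mellin transforms. Finally, we identify all possible limits in \eqref{E:angular}: they are the processes obeying the time-change formula with some $\alpha\ge0$ and the processes bounded by one in norm (Theorem~\ref{T:limits}).

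Section~\ref{S:excessive} contains the tool behind these results, a criterion for a tail and an angular limit to belong to the same series. Two-sided and forward convergence are studied in Sections~\ref{S:two} and~\ref{S:forward}, and the possible limit laws in Section~\ref{S:limits}. Examples follow in Section~\ref{S:examples}. The construction of series with a prescribed tail and limit is deferred to the Appendix.

\section{Tails and excessive measures}
\label{S:excessive}

Let $\B\ne\{0\}$ be a real, separable Banach space and let $T$ be either $\ZZ$ or $\ZZ_+=\{0,1,\dots\}$. The set $\sphere_T=\{\theta\in\B^T:\norm{\theta_0}=1\}$ carries the product topology, and $\Theta$ is a random element of $\sphere_T$ with law $Q$. We write $\E[Y;A]$ for $\E[Y\1_A]$ and $\RV_{-\alpha}$ for the class of functions regularly varying at infinity with index $-\alpha$.

A \emph{tail function} is a function $V(u)=\Pr(\rho>u)$, with $\rho$ an unbounded nonnegative random variable. A strictly stationary series $(X_t)_{t\in\ZZ}$ \emph{has tail} $V$ if $\Pr(\norm{X_0}>u)=V(u)$ for all large $u$. It \emph{has angular limit $\Theta$ on $T$} if $\norm{X_0}$ is unbounded and \eqref{E:angular} holds with $T$ in place of $\ZZ$. For $\theta_s\neq0$, put $S_s\theta=(\theta_{s+t}/\norm{\theta_s})_{t\in T}$. For $T=\ZZ$ and $\alpha\in[0,\infty)$, the \emph{time-change formula with index $\alpha$} states that
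\begin{equation}
\label{E:TCF}
 \E\bigl[\norm{\Theta_s}^\alpha f(S_s\Theta);\ \Theta_s\ne0\bigr]=\E\bigl[f(\Theta);\ \Theta_{-s}\ne0\bigr]
\end{equation}
for all $s\in\ZZ$ and all measurable $f\ge0$.

A series is \emph{jointly regularly varying} with index $\alpha>0$ if every vector $(X_1,\dots,X_k)$ is regularly varying with that index in $\B^k$. This notion enters only through the following result.

\begin{theorem}[{\citealp[Theorems~3.1 and~4.1]{MS10}}]
\label{T:MS}
Let $\alpha>0$ and $T\in\{\ZZ,\ZZ_+\}$. A stationary series in $\B$ is jointly regularly varying with index $\alpha$ if and only if its tail belongs to $\RV_{-\alpha}$ and it has an angular limit on $T$. In that case the angular limit on $\ZZ$ satisfies \eqref{E:TCF}, and its law is determined by $\alpha$ and the law of its restriction to $\ZZ_+$.
\end{theorem}

Two weaker properties of a tail function will be used, \emph{dominated variation} and \emph{positive decrease} \citep[Chapter~2]{BGT87}:
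\begin{gather}
\label{E:D}\liminf_{u\to\infty}V(2u)/V(u)>0,\\
\label{E:P}\limsup_{u\to\infty}V(cu)/V(u)<1\quad\text{for some }c>1.
\end{gather}

\begin{lemma}
\label{L:D}
If a stationary series has angular limit $\Theta$ on $T$ and $\Pr(\norm{\Theta_s}>1)>0$ for some $s\in T$, then its tail satisfies \eqref{E:D}.
\end{lemma}

\begin{proof}
Choose $c>1$ with $\Pr(\norm{\Theta_s}>c)>0$. By stationarity, $V(cu)\ge\Pr(\norm{X_s}>c\norm{X_0},\,\norm{X_0}>u)$ for large $u$. The Portmanteau theorem gives $\liminf V(cu)/V(u)\ge\Pr(\norm{\Theta_s}>c)$. Now iterate.
\end{proof}

We work on the logarithmic scale. Let $F$ be the finite measure on $\RR$ with $\Fb(y):=F((y,\infty))=V(e^y)$, and consider $m_y=F(y+\,\cdot\,)/\Fb(y)$ as a measure on $(-\infty,\infty]$. Under \eqref{E:D}, the ratio $\Fb(y+z)/\Fb(y)$ stays away from $0$ and $\infty$ as $y\to\infty$, for each $z$. Hence every sequence $y_n\to\infty$ has a subsequence along which $m_{y_n}$ converges vaguely on $(-\infty,\infty]$. Let $\M(V)$ be the set of limits. For $m\in\M(V)$, the function $v(z)=m((z,\infty])$ is finite, positive, nonincreasing and right-continuous, and
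\begin{equation}
\label{E:v}
 v(0)\le1\le v(0-),\qquad \Fb(y_n+z)/\Fb(y_n)\to v(z)\ \text{ at continuity points of }v.
\end{equation}
Note that $V\in\RV_{-\alpha}$ if and only if $v(z)=e^{-\alpha z}$ for all $m\in\M(V)$.

In polar coordinates, the shift by $s$ is the partially defined map
\[
 \varphi_s(y,\theta)=(y+\log\norm{\theta_s},\,S_s\theta),\qquad y\in(-\infty,\infty],\ \theta_s\ne0.
\]
Let $\tau_+(\theta)=\inf\{t>0:\theta_t\ne0\}$ and $\tau_-(\theta)=\sup\{t<0:\theta_t\ne0\}$. Where $\tau_\pm$ is finite, put $\varphi_\pm=\varphi_{\tau_\pm}$, $S_\pm=S_{\tau_\pm}$ and $R_\pm=\norm{\Theta_{\tau_\pm}}$. Events such as $\{S_\pm\Theta\in A\}$ include the requirement that $\tau_\pm$ be finite. \emph{A statement with $\pm$ refers to both signs if $T=\ZZ$ and to the plus sign only if $T=\ZZ_+$.} If $T=\ZZ$, then $\varphi_s$ and $\varphi_{-s}$ are inverse to each other, and so are $\varphi_+$ and $\varphi_-$. For a partially defined map $\varphi$, we write $\varphi\mu$ for the image of the restriction of the measure $\mu$ to the domain of $\varphi$.

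A measure $\mu$ on $(-\infty,\infty]\times\sphere_T$ is called \emph{excessive} if $\varphi_\pm\mu\le\mu$. A Borel function $f:\RR\to[0,\infty)$ is called \emph{excessive for $Q$} if
\begin{equation}
\label{E:excf}
 \E\bigl[f(y-\log R_\pm);\ S_\pm\Theta\in A\bigr]\le f(y)\,Q(A)
\end{equation}
for all $y\in\RR$ and all Borel sets $A\subset\sphere_T$.

\begin{lemma}
\label{L:exc}
\begin{itemize}
\item[(i)] Let $m\in\M(V)$, and let $\kappa:(-\infty,\infty]\to[0,\infty)$ be continuous and vanish near $-\infty$. If $m\otimes Q$ is excessive, then the continuous function $y\mapsto\int\kappa(x-y)\,m(dx)$ is excessive for $Q$.
\item[(ii)] If $f$ is excessive for $Q$, then the measure $f(y)\,dy\otimes Q$ is excessive.
\item[(iii)] If $T=\ZZ$, then $\mu$ is excessive if and only if $\varphi_s\mu=\mu|_{\{\theta_{-s}\ne0\}}$ for all $s\in\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), integrate $(x,\theta)\mapsto\kappa(x-y)\1_A(\theta)$ against both sides of $\varphi_\pm(m\otimes Q)\le m\otimes Q$. For (ii), Fubini's theorem gives, with $\mu=f(y)\,dy\otimes Q$,
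\begin{equation}
\label{E:fubini}
 \varphi_\pm\mu(B)=\int_\RR\E\bigl[f(y-\log R_\pm);\ (y,S_\pm\Theta)\in B\bigr]\,dy.
\end{equation}

For (iii), let $\mu$ be excessive and $s\ge1$. Let $C_j$ be the set where $\theta_s\ne0$ and exactly $j$ of $\theta_1,\dots,\theta_s$ are nonzero. On $C_j$, the map $\varphi_s$ is the $j$th iterate of $\varphi_+$, so that $\varphi_s(\mu|_{C_j})\le\mu$. The images of the sets $C_j$ are disjoint, whence $\varphi_s\mu\le\mu$. In the same way $\varphi_{-s}\mu\le\mu$. It follows that, for all $s\in\ZZ$,
\[
 \mu|_{\{\theta_{-s}\ne0\}}=\varphi_s\varphi_{-s}\mu\le\varphi_s\mu\le\mu|_{\{\theta_{-s}\ne0\}}.
\]
Conversely, these equalities give $\varphi_+\mu=\sum_{s\ge1}\mu|_{\{\tau_-=-s\}}\le\mu$, and similarly for $\varphi_-$.
\end{proof}

\begin{theorem}[Compatibility]
\label{T:comp}
Let $V$ be a tail function satisfying \eqref{E:D}, and consider the following statements:
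\begin{itemize}
\item[(i)] There is a stationary series in $\B$ with tail $V$ and angular limit $\Theta$ on $T$.
\item[(ii)] For every $m\in\M(V)$, the measure $m\otimes Q$ is excessive.
\end{itemize}
Then (i) implies (ii). If $V$ also satisfies \eqref{E:P}, the two statements are equivalent.
\end{theorem}

For $V\in\RV_{-\alpha}$ and $T=\ZZ$, statement (ii) expresses the shift invariance of the tail measure, whose equivalence with the time-change formula is due to \citet{PS18} and \citet{DHS18}. We borrow their point of view, but the measures here need not be homogeneous.

\begin{proof}[Proof of Theorem~\ref{T:comp}]
\textit{(i) implies (ii).} Let $m_{y_n}\to m$ and $\mu=m\otimes Q$. Let $\mu_n$ be $1/\Fb(y_n)$ times the law, on the event $\{X_0\ne0\}$, of $(\log\norm{X_0}-y_n,\,(X_t/\norm{X_0})_{t\in T})$. If $z$ is a continuity point of $v$ and $A$ is a continuity set of $Q$, then
\[
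 \mu_n((z,\infty]\times A)=\frac{\Fb(y_n+z)}{\Fb(y_n)}\,\Pr\bigl[(X_t/\norm{X_0})_{t\in T}\in A\,\big|\,\norm{X_0}>e^{y_n+z}\bigr]\to v(z)\,Q(A).
\]
By \citet[Theorems~2.2 and~2.3]{B99}, $\mu_n\to\mu$ weakly on $(z,\infty]\times\sphere_T$ for every such $z$.

Let $H\ge0$ be bounded and continuous, with $H(y,\theta)=0$ for $y$ below some constant, and let $\eps>0$. With $\max\varnothing=0$, the events
\[
 \Bigl\{\max_{0<j<s}\norm{X_{-j}}<\eps\norm{X_0}<\norm{X_{-s}}\Bigr\},\qquad s=1,2,\dots,
\]
are disjoint. Shifting the $s$th of them by $s$ and using stationarity, we find
\[
 \int H\,d\mu_n\ge\sum_{s\ge1}\int(H\circ\varphi_s)\,\1_{O_{s,\eps}}\,d\mu_n,
 \qquad O_{s,\eps}=\Bigl\{\theta:\max_{0<j<s}\norm{\theta_j}<\eps\norm{\theta_s}<1\Bigr\}.
\]
The set $O_{s,\eps}$ is open and $\varphi_s$ is continuous on $(-\infty,\infty]\times O_{s,\eps}$. So each integrand on the right is lower semicontinuous, and it vanishes for $y$ below some constant. By the Portmanteau theorem and Fatou's lemma, the inequality holds with $\mu$ in place of $\mu_n$. If $\tau_+(\theta)=s$, then $\theta\in O_{s,\eps}$ for all small $\eps$. Letting $\eps\downarrow0$ and using Fatou's lemma once more gives $\int H\,d\mu\ge\int H\,d(\varphi_+\mu)$. As $H$ was arbitrary, $\varphi_+\mu\le\mu$. If $T=\ZZ$, reverse time to obtain $\varphi_-\mu\le\mu$.

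\textit{(ii) and \eqref{E:P} imply (i).} This is proved in the Appendix.
\end{proof}

\section{The angular limit of a stationary time series}
\label{S:two}

In this section, $T=\ZZ$. Let $G$ be the smallest closed subgroup of the multiplicative group $(0,\infty)$ such that $\norm{\Theta_t}\in G\cup\{0\}$ almost surely for all $t$. Either $G=(0,\infty)$, or $G=a^\ZZ$ for some $a\ge1$. We say that $V$ \emph{varies regularly along $G$} with index $-\alpha$ if
\begin{equation}
\label{E:GRV}
 \limsup_{u\to\infty}\frac{V(b'u)}{V(u)}\le g^{-\alpha}\le\liminf_{u\to\infty}\frac{V(bu)}{V(u)}
 \qquad\text{whenever } g\in G \text{ and } 0<b<g<b'.
\end{equation}
This is the relation $V(gu)/V(u)\to g^{-\alpha}$, relaxed so as to allow for jumps of $V$. If $G=(0,\infty)$, it says precisely that $V\in\RV_{-\alpha}$.

\begin{theorem}[Angular convergence]
\label{T:main}
Let $(X_t)_{t\in\ZZ}$ be a stationary time series in $\B$ with angular limit $\Theta$ on $\ZZ$, and suppose that $\Pr(\norm{\Theta_s}>1)>0$ for some $s$.
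\begin{itemize}
\item[(i)] The time-change formula \eqref{E:TCF} holds for exactly one $\alpha\in[0,\infty)$, the solution of \eqref{E:alpha}.
\item[(ii)] The tail $V$ of the series satisfies \eqref{E:GRV}.
\item[(iii)] If $G=(0,\infty)$, then $V\in\RV_{-\alpha}$. If moreover $\alpha>0$, the series is jointly regularly varying with index $\alpha$ and spectral process $\Theta$.
\end{itemize}
\end{theorem}

By \eqref{E:alpha}, we have $\alpha>0$ if and only if $\Pr(\norm{\Theta_s}>1)<\Pr(0<\norm{\Theta_{-s}}<1)$. So all hypotheses in (iii) concern the law of $\Theta$ only. For $\alpha>0$, nothing can be added to (ii).

\begin{theorem}[Possible tails]
\label{T:converse}
Let $\Theta$ satisfy \eqref{E:TCF} with $\alpha>0$, and let $V$ be a tail function. If $G\ne\{1\}$, there is a stationary series with tail $V$ and angular limit $\Theta$ on $\ZZ$ if and only if \eqref{E:GRV} holds. If $G=\{1\}$, there is such a series as soon as \eqref{E:D} and \eqref{E:P} hold.
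\end{theorem}

\begin{corollary}
\label{C:iff}
For a random element $\Theta$ of $\sphere_\ZZ$, the following statements are equivalent:
\begin{itemize}
\item[(i)] Some stationary series has angular limit $\Theta$ on $\ZZ$, and every such series is jointly regularly varying.
\item[(ii)] The time-change formula holds for some $\alpha>0$, and $G=(0,\infty)$.
\end{itemize}
\end{corollary}

The proofs rest on two lemmas. The subgroup argument in the first one is modelled on the characterization theorem for regularly varying functions \citep[Section~1.4]{BGT87}.

\begin{lemma}
\label{L:group}
Let $V$ satisfy \eqref{E:D} and let $m\in\M(V)$. Then $m\otimes Q$ is excessive if and only if there exists $\alpha\in[0,\infty)$ such that \eqref{E:TCF} holds and
\begin{equation}
\label{E:hom}
 v(z+\log g)=g^{-\alpha}v(z),\qquad z\in\RR,\ g\in G.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:exc}(iii), the measure $m\otimes Q$ is excessive if and only if
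\begin{equation}
\label{E:star}
 \E\biggl[\frac{v(z-\log\norm{\Theta_s})}{v(z)}\,f(S_s\Theta);\ \Theta_s\ne0\biggr]=\E\bigl[f(\Theta);\ \Theta_{-s}\ne0\bigr]
\end{equation}
for all $z\in\RR$, $s\in\ZZ$ and measurable $f\ge0$. Under \eqref{E:hom}, this is the same as \eqref{E:TCF}. It remains to deduce \eqref{E:hom} from \eqref{E:star}.

Let $\Gamma$ be the set of $\gamma\in\RR$ such that $\chi(\gamma)=v(z-\gamma)/v(z)$ does not depend on $z$. It is a subgroup of $\RR$, and $\log\chi$ is additive and nondecreasing on it. Comparing integer multiples of any two elements of $\Gamma$ shows that $\chi(\gamma)=e^{\alpha\gamma}$ for some $\alpha\in[0,\infty)$. If $\gamma$ is a limit of points of $\Gamma$, then $v(z-\gamma)=e^{\alpha\gamma}v(z)$ whenever $v$ is continuous at $z-\gamma$, and hence for all $z$ by right-continuity. So $\Gamma$ is closed.

Since $\norm{(S_s\Theta)_{-s}}=1/\norm{\Theta_s}$, we may take for $f(S_s\Theta)$ any function of $\log\norm{\Theta_s}$. By \eqref{E:star}, the finite measure
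\[
 \frac{v(z-\gamma)}{v(z)}\,\Pr(\log\norm{\Theta_s}\in d\gamma),\qquad\gamma\in\RR,
\]
does not depend on $z$. Using rational $z$ and then right-continuity, we find that $\log\norm{\Theta_s}\in\Gamma$ almost surely on $\{\Theta_s\ne0\}$. Therefore $\log G\subset\Gamma$, which is \eqref{E:hom}.
\end{proof}

\begin{lemma}
\label{L:GRV}
Let $V$ satisfy \eqref{E:D} and let $\alpha\ge0$. Then \eqref{E:GRV} holds if and only if \eqref{E:hom} holds for every $m\in\M(V)$.
\end{lemma}

\begin{proof}
Let $m_{y_n}\to m$, $g\in G$ and $0<b<g<b'$. Under \eqref{E:hom}, relation \eqref{E:v} gives
\begin{align*}
 \limsup_n\Fb(y_n+\log b')/\Fb(y_n)&\le v(\log g)=g^{-\alpha}v(0)\le g^{-\alpha},\\
 \liminf_n\Fb(y_n+\log b)/\Fb(y_n)&\ge v((\log g)-)=g^{-\alpha}v(0-)\ge g^{-\alpha}.
\end{align*}
Every sequence tending to infinity has such a subsequence, so \eqref{E:GRV} follows. Conversely, \eqref{E:GRV} implies $v(z+\log b')\le g^{-\alpha}v(z)\le v(z+\log b)$ whenever the three arguments are continuity points of $v$. Letting $b$ and $b'$ tend to $g$ yields \eqref{E:hom} for all but countably many $z$, and then for all $z$ by right-continuity.
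\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:D}, the tail satisfies \eqref{E:D}. By Theorem~\ref{T:comp} and Lemma~\ref{L:group}, for every $m\in\M(V)$ there is an $\alpha\in[0,\infty)$ for which \eqref{E:TCF} and \eqref{E:hom} hold. The choice $f(\theta)=\1(0<\norm{\theta_{-s}}<1)$ in \eqref{E:TCF} gives \eqref{E:alpha}. The left-hand side of \eqref{E:alpha} is strictly increasing in $\alpha$ where it is finite. Hence $\alpha$ is unique and does not depend on $m$. This proves (i), and (ii) follows from Lemma~\ref{L:GRV}. Statement (iii) follows from (ii) and Theorem~\ref{T:MS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
If $G\ne\{1\}$, then \eqref{E:alpha}, which holds for all $s$, shows that $\Pr(\norm{\Theta_s}>1)>0$ for some $s$. So \eqref{E:GRV} is necessary by Theorem~\ref{T:main}. Also, \eqref{E:GRV} for a single $g>1$ implies \eqref{E:D} and \eqref{E:P}. If $G=\{1\}$, then \eqref{E:GRV} is trivially true. For sufficiency we may thus assume \eqref{E:D}, \eqref{E:P} and \eqref{E:GRV} in both cases. By Lemmas~\ref{L:GRV} and~\ref{L:group}, the measure $m\otimes Q$ is excessive for all $m\in\M(V)$. Apply Theorem~\ref{T:comp}.
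\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:iff}]
\textit{(ii) implies (i).} The Pareto tail $u^{-\alpha}$ is possible by Theorem~\ref{T:converse}. By the same theorem, every possible tail is in $\RV_{-\alpha}$, and Theorem~\ref{T:MS} applies.

\textit{(i) implies (ii).} By Theorem~\ref{T:MS}, formula \eqref{E:TCF} holds for some $\alpha>0$. Suppose that $G\subset a^\ZZ$ with $a>1$. The tail function $V(u)=a^{-\alpha\lfloor\log_au\rfloor}$, $u\ge1$, satisfies \eqref{E:D}, \eqref{E:P} and \eqref{E:GRV}, but it is not regularly varying. In view of Theorem~\ref{T:converse}, this contradicts (i).
\end{proof}

\section{The forward angular limit}
\label{S:forward}

We now assume convergence on $\ZZ_+$ only. A limit that occurs and forces joint regular variation must be the restriction of a spectral process. So there is no loss in starting from a random element $\Theta$ of $\sphere_\ZZ$ that satisfies \eqref{E:TCF} with $\alpha>0$. Let $Q^+$ be the law of $\Theta^+=(\Theta_t)_{t\ge0}$, and define a sub-probability kernel on $\RR$ by
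\[
 K(\theta,B)=\Pr(\tau_->-\infty,\ \log R_-\in B\mid\Theta^+=\theta).
\]
A continuous function $h:\RR\to[0,\infty)$ is called \emph{superharmonic} if, for $Q^+$-almost every $\theta$,
\begin{equation}
\label{E:super}
 \int h(y+a)\,K(\theta,da)\le h(y),\qquad y\in\RR.
\end{equation}
By Fatou's lemma it suffices to check rational $y$, so it does not matter whether the null set depends on $y$. Nonnegative constants are superharmonic. So are sums, translates, averages of translates and minima of superharmonic functions.

Apply \eqref{E:TCF} to functions that vanish outside $\{\tau_-=-s\}$ and sum over $s\ge1$. This gives
\begin{equation}
\label{E:K}
 \int_A\int h(y+a)\,K(\theta,da)\,Q^+(d\theta)=\E\bigl[R_+^\alpha\,h(y-\log R_+);\ S_+\Theta^+\in A\bigr]
\end{equation}
for Borel $h\ge0$. Thus $K$ can be computed from $\alpha$ and $Q^+$. Moreover, a continuous $h\ge0$ is superharmonic if and only if $y\mapsto e^{-\alpha y}h(y)$ is excessive for $Q^+$.

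\begin{theorem}[Forward convergence]
\label{T:forward}
Let $\Theta$ satisfy \eqref{E:TCF} with $\alpha>0$. The following statements are equivalent:
\begin{itemize}
\item[(i)] Every stationary series with angular limit $\Theta^+$ on $\ZZ_+$ is jointly regularly varying.
\item[(ii)] Every bounded superharmonic function is constant.
\end{itemize}
In that case, every such series has index $\alpha$ and spectral process $\Theta$.
\end{theorem}

We refer to (ii) as the \emph{Liouville property}.

\begin{proof}
\textit{(ii) implies (i).} If $\norm{\Theta_t}\le1$ almost surely for all $t\ge0$, then by \eqref{E:K} the measures $K(\theta,\cdot\,)$ are carried by $[0,\infty)$. Every nonincreasing continuous $h\ge0$ is then superharmonic, contrary to (ii). So Lemma~\ref{L:D} applies, and the tail $V$ of a series with limit $\Theta^+$ satisfies \eqref{E:D}.

Let $m\in\M(V)$ and let $\kappa$ be as in Lemma~\ref{L:exc}(i). By that lemma and Theorem~\ref{T:comp}, the function $h(y)=e^{\alpha y}\int\kappa(x-y)\,m(dx)$ is superharmonic. By (ii), $\min(h,c)$ is constant for every $c>0$, so $h$ is constant. Letting $\kappa$ increase to the indicator of $(0,\infty]$ gives $v(y)=v(0)e^{-\alpha y}$, and $v(0)=1$ by \eqref{E:v}. Hence $V\in\RV_{-\alpha}$. Theorem~\ref{T:MS} yields (i) and the final assertion.

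\textit{(i) implies (ii).} Let $h$ be bounded, superharmonic and nonconstant. After convolution with a narrow smooth density and multiplication by a constant, we may assume that $h$ is Lipschitz and $0\le h\le1$. Put
\[
 \tilde h(y)=1+\sum_{j\ge1}\bigl(1-|y-j^2|/j\bigr)_+\,h(y-j^2).
\]
The intervals $(j^2-j,j^2+j)$ are disjoint, so $1\le\tilde h\le2$. Let $F$ be the probability measure on $(0,\infty)$ with density proportional to $e^{-\alpha y}\tilde h(y)$. The corresponding tail function $V$ is of the order $u^{-\alpha}$, so it satisfies \eqref{E:D} and \eqref{E:P}.

The slopes of the weights in the sum tend to zero. By the Arzel\`a--Ascoli theorem, every sequence $y_n\to\infty$ therefore has a subsequence along which $\tilde h(y_n+\,\cdot\,)$ converges locally uniformly to $1+ch^*$, where $c\in[0,1]$ and $h^*$ is a limit of translates of $h$. This function is superharmonic by dominated convergence. Hence every $m\in\M(V)$ has a density proportional to $e^{-\alpha y}(1+ch^*(y))$, and $m\otimes Q^+$ is excessive by Lemma~\ref{L:exc}(ii). Theorem~\ref{T:comp} provides a stationary series with tail $V$ and angular limit $\Theta^+$ on $\ZZ_+$.

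Along $y_n=n^2$, the limit $m$ has density proportional to $e^{-\alpha y}(1+h(y))$. So $V\notin\RV_{-\alpha}$. As $V$ is of the order $u^{-\alpha}$, no other index is possible, and (i) fails.
\end{proof}

The Liouville property can usually be decided from the conditional Mellin transform of $R_-$,
\[
 \psi_\theta(z)=\int e^{za}\,K(\theta,da),\qquad z\in\RR\cup i\RR.
\]
The regularity condition needed is that, for some $\delta,C>0$ and $Q^+$-almost every $\theta$,
\begin{equation}
\label{E:cramer}
 \int a^2e^{\delta|a|}\,K(\theta,da)\le C\int a^2\,K(\theta,da)<\infty.
\end{equation}
It holds, for instance, if $\log R_-$ is bounded on $\{\tau_->-\infty\}$.

\begin{proposition}
\label{P:mellin}
The Liouville property implies the following two conditions, and under \eqref{E:cramer} it is equivalent to them:
\begin{itemize}
\item[(a)] $Q^+\{\theta:\psi_\theta(\beta)>1\}>0$ for every real $\beta\ne0$.
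\item[(b)] $Q^+\{\theta:|1-\psi_\theta(is)|>L\,(1-\psi_\theta(0))\}>0$ for every real $s\ne0$ and every $L\ge1$.
\end{itemize}
\end{proposition}

Condition (a) rules out a different index, and (b) rules out log-periodic perturbations of the tail. Such perturbations are also the obstruction in the inverse problem for linear filters \citep{JMRS09}. The periodicity step below is in the spirit of \citet{CD60}.

\begin{proof}
If (a) fails, then $\min(e^{\beta y},1)$ is superharmonic. For $h(y)=L+\cos(sy)$ with $L\ge1$, we have
\begin{equation}
\label{E:cos}
 \int h(y+a)\,K(\theta,da)-h(y)=-L(1-\psi_\theta(0))+\operatorname{Re}\bigl\{e^{isy}(\psi_\theta(is)-1)\bigr\}.
\end{equation}
So (b) holds if and only if no such function with $s\ne0$ is superharmonic. This proves necessity.

Now assume \eqref{E:cramer}, (a) and (b), and suppose that $h$ is bounded, superharmonic and nonconstant. We may take $h\ge1$ and smooth with bounded derivatives. Then $\sqrt h$ has the same properties, by the Cauchy--Schwarz inequality. To $\theta$ we associate the triple $(k,b,\eta)$ given by
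\[
 k=1-\psi_\theta(0),\qquad b=\int a\,K(\theta,da),\qquad\eta(da)=a^2K(\theta,da).
\]
By Taylor's formula, for almost every $\theta$, for $f\in\{h,\sqrt h\}$ and for all $y$,
\begin{equation}
\label{E:gen}
 \mathcal{A}f(y):=-kf(y)+bf'(y)+\int\!\!\int_0^1(1-t)f''(y+ta)\,dt\,\eta(da)\le0.
\end{equation}
This inequality is preserved under nonnegative linear combinations and weak limits of triples.

For $0<|\beta|\le\delta$, condition \eqref{E:cramer} gives $\psi_\theta(\beta)-1\le-k+\beta b+C\beta^2\eta(\RR)$. By (a), there is thus a triple satisfying \eqref{E:cramer}, \eqref{E:gen} and
\[
 0\le k<\beta b+C\beta^2\eta(\RR).
\]
Normalize it so that $k+|b|+\eta(\RR)=1$. The normalized measures $\eta$ are tight by \eqref{E:cramer}. Letting $\beta\downarrow0$ and $\beta\uparrow0$ along subsequences, we obtain triples $(0,b_1,\eta_1)$ and $(0,b_2,\eta_2)$ that satisfy \eqref{E:gen}, with $b_1\ge0\ge b_2$ and $|b_j|+\eta_j(\RR)=1$. If $\eta_1=\eta_2=0$, then $h'=0$, which is excluded. Otherwise some nonnegative combination of the two is a triple $(0,0,\eta)$ with $\eta\ne0$.

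For this triple, $\mathcal Af$ is the second derivative of the bounded function $\int\!\int_0^1(1-t)f(y+ta)\,dt\,\eta(da)$. A bounded concave function on $\RR$ is constant, so $\mathcal Ah=\mathcal A\sqrt h=0$. With $f=\sqrt h$ we get
\[
 0=\mathcal A(f^2)(y)-2f(y)\mathcal Af(y)=\int\Bigl(\frac{f(y+a)-f(y)}{a}\Bigr)^2\eta(da),\qquad y\in\RR,
\]
the integrand being $f'(y)^2$ at $a=0$. As $f$ is not constant, $\eta(\{0\})=0$, and every nonzero point in the support of $\eta$ is a period of $h$. So $h$ has a period $p>0$ and a nonzero Fourier coefficient at some frequency $s\ne0$. The superharmonic function $y\mapsto\int_0^ph(y+z)(1+\cos sz)\,dz$ is then a positive multiple of a translate of $L+\cos(sy)$, for some $L\ge1$. This contradicts (b).
\end{proof}

\section{Possible limit laws}
\label{S:limits}

For regularly varying series, the class of angular limits on $\ZZ$ was identified by \citet{J19} and \citet{DHS18}. The next result identifies it for arbitrary stationary series, on both time axes.

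\begin{theorem}[Limit laws]
\label{T:limits}
A random element $\Theta$ of $\sphere_T$ is the angular limit on $T$ of some stationary series if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $\sup_{t\in T}\norm{\Theta_t}=1$ almost surely.
\item[(b)] There is an $\alpha\in[0,\infty)$ such that $\E[R_\pm^\alpha;\,S_\pm\Theta\in A]\le Q(A)$ for all Borel sets $A$.
\end{itemize}
In case (a) the series can be chosen with $V(2u)/V(u)\to0$, and in case (b) with $V\in\RV_{-\alpha}$.
\end{theorem}

Condition (b) says that $e^{-\alpha y}$ is excessive for $Q$. For $T=\ZZ$ it is equivalent to the time-change formula, by Lemma~\ref{L:exc}(iii) applied to $e^{-\alpha y}dy\otimes Q$. Case (a) shows that the hypothesis $\Pr(\norm{\Theta_s}>1)>0$ in Theorem~\ref{T:main} cannot be omitted. For slowly varying tails and for tails violating \eqref{E:D}, we do not describe all compatible pairs $(V,\Theta)$.

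\begin{proof}
\textit{Necessity.} Suppose that (a) fails, so that \eqref{E:D} holds by Lemma~\ref{L:D}. We use P\'olya peaks, as in \citet{DS72}. Let $\kappa(x)=\min(x_+,1)$ and $U(y)=\int\kappa(x-y)\,F(dx)$. The function $U$ is continuous and $\Fb(y+1)\le U(y)\le\Fb(y)$. By \eqref{E:D},
\[
 \alpha:=\limsup_{y\to\infty}\{-\log U(y)\}/y\in[0,\infty).
\]
The function $\ell(y)=\log U(y)+\alpha y$ satisfies $\liminf_{y\to\infty}\ell(y)/y=0$.

Given $\eps>0$, there are arbitrarily large $a$ with $\ell(a)\le\eps a/2$. The function $y\mapsto\ell(y)+\eps|y-a|$ tends to infinity, so it attains its minimum over $[0,\infty)$ at some point $y^*$. The minimum is at most $\eps a/2$, whereas on a fixed bounded interval the function is at least $\eps a-O(1)$. Hence $y^*$ can be made arbitrarily large. By minimality, $\ell(y^*+z)\ge\ell(y^*)-\eps|z|$ for $z\ge-y^*$.

Choose such points $y_n\to\infty$ for $\eps=1/n$, and pass to a subsequence with $m_{y_n}\to m$. The function $f(z)=\int\kappa(x-z)\,m(dx)=\lim_nU(y_n+z)/\Fb(y_n)$ satisfies $f(z)\ge e^{-\alpha z}f(0)$ for all $z$, and $f(0)>0$. It is excessive for $Q$ by Theorem~\ref{T:comp} and Lemma~\ref{L:exc}(i). Inequality \eqref{E:excf} at $y=0$ gives (b).

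\textit{Sufficiency of (b).} If $\alpha>0$, apply Lemma~\ref{L:exc}(ii) and Theorem~\ref{T:comp} with $V(u)=u^{-\alpha}$, $u\ge1$. If $\alpha=0$, constants are excessive. For the standard Cauchy density $f$, the defect defined in the Appendix then satisfies $d_M(f;y)=o(f(y))$, by \eqref{E:lip}. Lemma~\ref{L:chain} provides a series with $V(u)\sim1/(\pi\log u)$.

\textit{Sufficiency of (a).} If $T=\ZZ_+$, put $\Theta_t=0$ for $t<0$. Let $N$ be independent of $\Theta$, with $p_n=\Pr(N=n)$ proportional to $1/(n!)^2$ for $n\ge1$. Concatenate independent copies of the block
\[
 \bigl((N-1)\Theta_{-N},\dots,(N-1)\Theta_{-1},\ N\Theta_0,\ (N-1)\Theta_1,\dots,(N-1)\Theta_N\bigr).
\]
The mean block length is finite, so the sequence has a stationary version $(X_t)$. There is a constant $c>0$ such that, for $|j|\le n$, time $0$ is at position $j$ of a block with $N=n$ and $\Theta\in A$ with probability $c\,p_nQ(A)$.

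Let $n_0=\lfloor u\rfloor+1$. The event $\norm{X_0}>u$ occurs at the centre of every block with $N\ge n_0$, which has probability at least $c\,p_{n_0}$. Away from the centre it requires $N>n_0$, which has probability at most $c\sum_{n>n_0}2np_n=o(p_{n_0})$. At the centre, $X_0/\norm{X_0}=\Theta_0$ and $X_t/\norm{X_0}=(1-1/N)\Theta_t$ for $0<|t|\le N$. So the angular limit is $\Theta$. Finally, $V(u)\sim c\,p_{n_0}$, whence $V(2u)/V(u)\to0$.
\end{proof}

\section{Examples}
\label{S:examples}

\begin{example}[Reversible series]
Suppose that the pair $(\norm{X_0},\norm{X_s})$ is exchangeable, as it is for a stationary reversible Markov chain, and that
\[
 \law(\norm{X_s}/\norm{X_0}\mid\norm{X_0}>u)\dto A\qquad(u\to\infty).
\]
Assume that $\Pr(A>1)>0$ and that $A$ is not concentrated on any set $\{0\}\cup a^\ZZ$. The real sequence that alternates between $\norm{X_0}$ and $\norm{X_s}$ is stationary, and its angular limit alternates between $1$ and $A$. By Theorem~\ref{T:main}, the tail of $\norm{X_0}$ belongs to $\RV_{-\alpha}$, where $\E[A^\alpha;A>1]=\Pr(0<A<1)$. No moment, drift or mixing condition is involved. If $\alpha>0$, forward angular convergence of such a series implies joint regular variation.
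\end{example}

\begin{example}[Moving averages]
Let $a_0,\dots,a_q$ be nonzero reals, $q\ge1$, and put $a_n=0$ for other $n$. The spectral process of a real moving average with these coefficients is $\Theta_t=a_{N+t}\Theta^Z/|a_N|$, where $\Theta^Z$ is a random sign and $N$ is independent of it, with $\Pr(N=n)$ proportional to $|a_n|^\alpha$ \citep[Example~9.2]{MS10}. The group $G$ is the closed group generated by the ratios $\rho_n=|a_{n-1}/a_n|$, $1\le n\le q$. The number of nonzero coordinates of $\Theta^+$ determines $N$, so $\psi_{\Theta^+}(z)=\rho_N^z$ if $N\ge1$ and $\psi_{\Theta^+}=0$ if $N=0$. By Proposition~\ref{P:mellin}, the Liouville property holds if and only if
\[
 G=(0,\infty)\qquad\text{and}\qquad\min_n\rho_n<1<\max_n\rho_n.
\]
Consider any stationary series, linear or not, with this limit. For the coefficients $(1,3,2)$, forward convergence forces joint regular variation. For $(1,2,6)$, two-sided convergence does, but forward convergence does not. For $(1,2)$, neither does.
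\end{example}

\begin{example}[Multiplicative random walks]
Let $\Theta_t=A_1\cdots A_t$ for $t\ge0$, where the $A_i$ are independent and identically distributed positive random variables, $\log A_1$ is non-arithmetic, and $\E[A_1^\alpha]\le1$ for some $\alpha>0$. By Theorems~\ref{T:limits} and~\ref{T:MS}, this process extends to a spectral process on $\ZZ$ with index $\alpha$. Here $G=(0,\infty)$, so two-sided convergence forces joint regular variation. But \eqref{E:K} gives $\psi_\theta(\beta)=\E[A_1^{\alpha-\beta}]$, so condition (a) of Proposition~\ref{P:mellin} fails at $\beta=\alpha$. Forward convergence is thus never sufficient. This agrees with the recursion $X_t=A_tX_{t-1}+B_t$, whose positive, unbounded, causal stationary solutions have this forward limit whatever the tail of $B_t$.
\end{example}

\begin{example}[The moment condition]
Condition \eqref{E:cramer} cannot be omitted from Proposition~\ref{P:mellin}. Let $Y$ be a Pareto random variable, and let $(B,\sigma)$ be equal to $(2,1)$, $(3,1)$, $(0,-1)$ or $(e^{-Y},-1)$, each with probability $1/4$. Define a real process $\Theta$ by $\Theta_t=0$ for $|t|\ge2$ and
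\[
 \E[f(\Theta_{-1},\Theta_0,\Theta_1)]=\frac{\E[f(B,\sigma,0)]+\E[B^\alpha f(0,1,\sigma/B);\,B>0]}{1+\E[B^\alpha]}.
\]
Then \eqref{E:TCF} holds. The kernel $K$ takes three values: zero, $(\delta_{\log2}+\delta_{\log3})/2$, and one half of the law of $-Y$. The second value gives (b), and also (a) for $\beta>0$. The third gives (a) for $\beta<0$. Yet every nonincreasing continuous function $h:\RR\to[1,2]$ is superharmonic.
\end{example}

\appendix

\section{Series with a prescribed tail and angular limit}
\label{A:construction}

We complete the proof of Theorem~\ref{T:comp}. For integer $M\ge1$, put
\[
 D_M^\pm=\bigl\{\theta\in\sphere_T:|\tau_\pm(\theta)|\le M,\ \bigl|\log\norm{\theta_{\tau_\pm}}\bigr|\le M\bigr\}.
\]
For continuous $f:\RR\to[0,\infty)$, define the \emph{defect}
\[
 d_M(f;y)=\max_\pm\,\sup_A\Bigl\{\E\bigl[f(y-\log R_\pm);\ \Theta\in D_M^\pm,\ S_\pm\Theta\in A\bigr]-f(y)\,Q(A)\Bigr\}.
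\]
It is nonnegative, nondecreasing in $M$, and subadditive and positively homogeneous in $f$. It commutes with translations, and it vanishes if $f$ is excessive for $Q$. Moreover,
\begin{equation}
\label{E:lip}
 |d_M(f;y)-d_M(f^*;y)|\le2\sup_{|z|\le M}|f(y+z)-f^*(y+z)|.
\end{equation}
In particular, $d_M(f;\cdot\,)$ is continuous. The construction in the next lemma is a tower in the sense of \citet{Kak43}, to which we add killing and restarting.

\begin{lemma}
\label{L:chain}
Let $F(dy)=f(y)\,dy$ be a finite measure with continuous density and unbounded support to the right. Suppose that $\Fb(z-1)=O(\Fb(z))$ and, for every $M$,
\begin{equation}
\label{E:defect}
 \int_z^\infty d_M(f;y)\,dy=o(\Fb(z))\qquad(z\to\infty).
\end{equation}
Then there exist $y_0\in\RR$, a stationary series $(X_t)_{t\in\ZZ}$ and a random element $\Theta^*$ of $\sphere_T$ such that:
\begin{itemize}
\item[(i)] on the event $\{X_0\ne0\}$, the pair $(\log\norm{X_0},\Theta^*)$ has law $F|_{(y_0,\infty)}\otimes Q$;
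\item[(ii)] for every $t\in T$, we have $X_t/\norm{X_0}-\Theta_t^*\to0$ in probability given $\norm{X_0}>u$, as $u\to\infty$.
\end{itemize}
In particular, the series has angular limit $\Theta$ on $T$.
\end{lemma}

\begin{proof}
Choose a nondecreasing function $N:\RR\to[1,\infty)$ with $N(y)\to\infty$ and $\int N\,dF<\infty$. Choose $y_0$ with $\int_{y_0}^\infty N\,dF\le1/2$, and put $\mu=F|_{(y_0,\infty)}\otimes Q$. Let $\mu_M^\pm$ be the image under $\varphi_\pm$ of the restriction of $\mu$ to $\RR\times D_M^\pm$. By the computation in \eqref{E:fubini} and by \eqref{E:defect},
\begin{equation}
\label{E:plus}
 (\mu_M^\pm-\mu)_+\bigl((z,\infty)\times\sphere_T\bigr)=o(\Fb(z))\qquad(z\to\infty).
\end{equation}

\begin{claim}
\label{CL:k}
There is a measurable function $k:\RR\times\sphere_T\to[0,1]$, vanishing where $\tau_+(\theta)>N(y)$, such that $\varphi_+(k\mu)\le\mu$ and such that the measures $\beta^+=(1-k)\mu$ and $\beta^-=\mu-\varphi_+(k\mu)$ satisfy, for every $M$,
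\begin{equation}
\label{E:beta}
 \beta^\pm\bigl((z,\infty)\times D_M^\pm\bigr)=o(\Fb(z))\qquad(z\to\infty).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{CL:k}]
Put $D_0^+=\varnothing$, $\mu_0^+=0$ and $\nu_M=\mu_M^+\wedge\mu$. Then $0\le\nu_M-\nu_{M-1}\le\mu_M^+-\mu_{M-1}^+$. Let $p_M$, with values in $[0,1]$, be a density of the first difference with respect to the second. Define $k_0=p_M\circ\varphi_+$ on $\RR\times(D_M^+\setminus D_{M-1}^+)$, and $k_0=0$ where $\tau_+=\infty$. The restriction of $k_0\mu$ to $\RR\times D_M^+$ is mapped by $\varphi_+$ to $\nu_M\le\mu$. Hence $\varphi_+(k_0\mu)\le\mu$, and the restriction of $(1-k_0)\mu$ is mapped to $(\mu_M^+-\mu)_+$.

Let $k=k_0\1\{\tau_+(\theta)\le N(y)\}$. Then $k=k_0$ on $(z,\infty)\times D_M^+$ for large $z$. On $\RR\times D_M^+$, the map $\varphi_+$ moves $y$ by at most $M$, and $\Fb(z-M)=O(\Fb(z))$. So \eqref{E:beta} for $\beta^+$ follows from \eqref{E:plus}.

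If $T=\ZZ$, then $\varphi_+$ is a bijection from $\RR\times D_M^+$ onto $\RR\times D_M^-$, with inverse $\varphi_-$. For large $z$, the measure $\beta^-$ therefore coincides with $\mu-\nu_M=(\mu-\mu_M^+)_+$ on $(z,\infty)\times D_M^-$. The map $\varphi_-$ sends this part of $\beta^-$ to a part of $(\mu_M^--\mu)_+$ carried by $\{y>z-M\}$. Apply \eqref{E:plus} again.
\end{proof}

Consider the Markov chain whose states are a symbol $\partial$ and the pairs $(w,j)$, where $w=(y,\theta)\in\RR\times\sphere_T$ and $0\le j<\tau_+(\theta)$. We call $j$ the level. Put
\[
 p=1-\int\{1+k(\tau_+-1)\}\,d\mu\ge1-\int_{y_0}^\infty N\,dF\ge1/2,
\]
with the convention $0\cdot\infty=0$. The transitions are as follows.
\begin{itemize}
\item From $(w,0)$, the chain jumps to $\partial$ with probability $1-k(w)$. Otherwise it runs through $(w,1),\dots,(w,\tau_+-1)$ and reaches $(\varphi_+w,0)$ after exactly $\tau_+$ steps.
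\item From $\partial$, it jumps to level $0$ according to the measure $\beta^-/p$, whose mass is at most one, and otherwise stays at $\partial$.
\end{itemize}
Consider the probability measure equal to $\mu$ on level $0$, to $k\mu|_{\{\tau_+>j\}}$ on level $j\ge1$, and to $p$ at $\partial$. It is invariant: the inflow to level $0$ is $\varphi_+(k\mu)+\beta^-=\mu$, the balance on higher levels is immediate, and the balance at $\partial$ follows from conservation of mass.

Let $(W_t)_{t\in\ZZ}$ be the stationary chain. Put $X_t=e^y\theta_0$ if $W_t=((y,\theta),0)$, and $X_t=0$ otherwise. Put $\Theta^*=\theta$ if $W_0=((y,\theta),0)$, and define $\Theta^*$ arbitrarily otherwise. Then (i) holds, and
\begin{equation}
\label{E:flow}
 \Pr(W_0\in B\times\{0\},\ W_{\pm1}=\partial)=\beta^\pm(B).
\end{equation}

We prove (ii) at time $n\ge1$; time $0$ is trivial. Suppose that $W_0=(w,0)$ with $w=(y,\theta)$ and $y>z$, an event of probability $\Fb(z)$ for $z\ge y_0$. Let $\zeta=\inf\{t\ge0:W_{t+1}=\partial\}$. For $0\le t\le\zeta$ we have $X_t=e^y\theta_t$. So there is nothing to prove if $\zeta\ge n$. If $\zeta=t<n$, then $W_t=(\varphi_tw,0)$, and there are two cases.

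First let $\theta_n\ne0$. Fix $L>0$ and an integer $M\ge\max(n,2L)$. Let $B_L$ be the set of $\theta$ whose nonzero coordinates among $\theta_0,\dots,\theta_n$ have norms in $[e^{-L},e^L]$. If $\theta\in B_L$, then $\varphi_tw\in(z-L,\infty)\times D_M^+$ and $W_{t+1}=\partial$. By stationarity, \eqref{E:flow} and \eqref{E:beta}, this has probability $o(\Fb(z))$. The probability that $y>z$ and $\theta\notin B_L$ is $\Fb(z)(1-Q(B_L))$, and $Q(B_L)\to1$ as $L\to\infty$.

Next let $\theta_n=0$. By the Markov property at time $t+1$, for $\eps>0$,
\[
 \Pr\bigl(\norm{X_0}>e^z,\ \zeta=t,\ \norm{X_n}>\eps\norm{X_0}\bigr)\le\Fb(z)\,\Pr\bigl(\norm{X_n}>\eps e^z\mid W_{t+1}=\partial\bigr)=o(\Fb(z)).
\]
Summing both cases over $t<n$ gives (ii) at time $n$.

Finally, let $T=\ZZ$. As $\varphi_+$ is injective, the chain started at $W_0=(w,0)$ and read backwards visits $\varphi_-w,\varphi_-^2w,\dots$ on level $0$, at the times $t<0$ with $\theta_t\ne0$, until it jumps from level $0$ to $\partial$. Up to that jump, $X_t=e^y\theta_t$. The Markov property is symmetric in time. So the preceding argument applies to time $-n$, with $\beta^-$ and $D_M^-$ in place of $\beta^+$ and $D_M^+$.
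\end{proof}

\begin{proof}[Proof that (ii) and \eqref{E:P} imply (i) in Theorem~\ref{T:comp}]
We smooth $F$, apply Lemma~\ref{L:chain}, and then undo the smoothing.

\textit{Smoothing.} Let $\kappa_j(x)=j(1-j|x|)_+$ and $f_j(y)=\int\kappa_j(x-y)\,F(dx)$. If $m_{y_n}\to m$, then $f_j(y_n+z)/\Fb(y_n)$ converges to $\int\kappa_j(x-z)\,m(dx)$, locally uniformly in $z$ by equicontinuity. The limit is excessive for $Q$ by Lemma~\ref{L:exc}(i). In view of \eqref{E:lip}, we have $d_M(f_j;y)=o(\Fb(y))$ as $y\to\infty$, for all $M$ and $j$. We can thus choose $z_1<z_2<\cdots$ such that $z_{j+1}-z_j\ge j^2$ and
\begin{equation}
\label{E:knots}
 d_j(f_j;y)\le\Fb(y)/j,\qquad y\ge z_{j-1},\ j\ge2.
\end{equation}
Let $w_j$ be the function with $w_j(z_i)=\1(i=j)$ that is linear between consecutive points $z_i$ and constant on $(-\infty,z_1]$. Then $\sum_jw_j=1$. Define the continuous function
\[
 \tilde f(y)=\sum_{j\ge1}\int\kappa_j(x-y)\,w_j(x)\,F(dx),
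\]
and let $\tilde F(dy)=\tilde f(y)\,dy$. The mass of $(y,\infty)$ under $\tilde F$ lies between $\Fb(y+1)$ and $\Fb(y-1)$, so by \eqref{E:D} it is of the order $\Fb(y)$.

Fix $M$, and let $y\in[z_i,z_{i+1}]$ with $i$ large. Within distance $M+1$ of $y$, only $w_{i-1},\dots,w_{i+2}$ can be nonzero, and their slopes are at most $(i-1)^{-2}$ in absolute value. Since $\kappa_j\le j$, we get, for $|z|\le M$,
\[
 \Bigl|\tilde f(y+z)-\sum_jw_j(y)f_j(y+z)\Bigr|\le\frac{4(i+2)(M+1)}{(i-1)^2}\,\Fb(y-M-2)=o(\Fb(y)).
\]
By \eqref{E:lip}, subadditivity and \eqref{E:knots},
\[
 d_M(\tilde f;y)\le\sum_{j=i}^{i+1}w_j(y)\,d_M(f_j;y)+o(\Fb(y))=o(\Fb(y)).
\]
Condition \eqref{E:P} implies $\int_z^\infty\Fb(y)\,dy=O(\Fb(z))$. So $\tilde F$ satisfies the hypotheses of Lemma~\ref{L:chain}. Let $y_0$, $(\tilde X_t)$ and $\Theta^*$ be the objects which that lemma provides.

\textit{Undoing the smoothing.} The measure $\sum_j\kappa_j(x-y)w_j(x)\,F(dx)\,dy$ has marginals $F$ and $\tilde F$. Disintegrate it as $\tilde F(dy)\,\Pi(y,dx)$. It is carried by a set $\{|x-y|\le\epsilon(y)\}$, where $\epsilon\le1$ and $\epsilon(y)\to0$ as $y\to\infty$. Conditionally on $(\tilde X_t)_{t\in\ZZ}$ and $\Theta^*$, draw independent variables $Z_t$ with laws $\Pi(\log\norm{\tilde X_t},\cdot\,)$, for those $t$ with $\tilde X_t\ne0$. Put $X_t=e^{Z_t}\tilde X_t/\norm{\tilde X_t}$ for these $t$, and $X_t=0$ otherwise.

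The series $(X_t)$ is stationary, and $\Pr(\log\norm{X_0}>y)=\Fb(y)$ for $y\ge y_0+1$. So it has tail $V$. Given $X_0\ne0$, the element $\Theta^*$ has law $Q$ and is independent of $\norm{X_0}$. For every $\eta>0$, there is a constant $C$ with $\norm{X_t-\tilde X_t}\le\eta\norm{\tilde X_t}+C$ almost surely. Together with Lemma~\ref{L:chain}(ii), this shows that $X_t/\norm{X_0}-\Theta_t^*\to0$ in probability given $\norm{\tilde X_0}>u/e$, as $u\to\infty$. The latter event contains $\{\norm{X_0}>u\}$, and its probability is $O(V(u))$. So the convergence also holds given $\norm{X_0}>u$, and $(X_t)$ has angular limit $\Theta$ on $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Basrak et~al.(2025)]{BMM25}
Basrak, B., Milin\v{c}evi\'c, N. and Molchanov, I. (2025). Foundations of regular variation on topological spaces. arXiv:2503.00921.

\bibitem[Basrak and Segers(2009)]{BS09}
Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} \textbf{119}, 1055--1080.

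\bibitem[Billingsley(1999)]{B99}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem[Bingham et~al.(1987)]{BGT87}
Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem[Bladt et~al.(2022)]{BHS22}
Bladt, M., Hashorva, E. and Shevchenko, G. (2022). Tail measures and regular variation. \emph{Electron. J. Probab.} \textbf{27}.

\bibitem[Choquet and Deny(1960)]{CD60}
Choquet, G. and Deny, J. (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} \textbf{250}, 799--801.

\bibitem[Dombry et~al.(2018)]{DHS18}
Dombry, C., Hashorva, E. and Soulier, P. (2018). Tail measure and spectral tail process of regularly varying time series. \emph{Ann. Appl. Probab.} \textbf{28}, 3884--3921.

\bibitem[Drasin and Shea(1972)]{DS72}
Drasin, D. and Shea, D.~F. (1972). P\'olya peaks and the oscillation of positive functions. \emph{Proc. Amer. Math. Soc.} \textbf{34}, 403--411.

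\bibitem[Dyszewski and Mika(2025)]{DM25}
Dyszewski, P. and Mika, T. (2025). Markov chains, AR models, and regular variation. arXiv:2510.19312.

\bibitem[Goldie(1991)]{G91}
Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} \textbf{1}, 126--166.

\bibitem[Hashorva(2026)]{H26}
Hashorva, E. (2026). Multiradial regular variation. arXiv:2609.23821.

\bibitem[Jacobsen et~al.(2009)]{JMRS09}
Jacobsen, M., Mikosch, T., Rosi\'nski, J. and Samorodnitsky, G. (2009). Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws. \emph{Ann. Appl. Probab.} \textbf{19}, 210--242.

\bibitem[Jan{\ss}en(2019)]{J19}
Jan{\ss}en, A. (2019). Spectral tail processes and max-stable approximations of multivariate regularly varying time series. \emph{Stochastic Process. Appl.} \textbf{129}, 1993--2009.

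\bibitem[Kakutani(1943)]{Kak43}
Kakutani, S. (1943). Induced measure preserving transformations. \emph{Proc. Imp. Acad. Tokyo} \textbf{19}, 635--641.

\bibitem[Kesten(1973)]{K73}
Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} \textbf{131}, 207--248.

\bibitem[Meinguet and Segers(2010)]{MS10}
Meinguet, T. and Segers, J. (2010). Regularly varying time series in Banach spaces. arXiv:1001.3262.

\bibitem[Planini\'c and Soulier(2018)]{PS18}
Planini\'c, H. and Soulier, P. (2018). The tail process revisited. \emph{Extremes} \textbf{21}, 551--579.

\bibitem[Segers et~al.(2017)]{SZM17}
Segers, J., Zhao, Y. and Meinguet, T. (2017). Polar decomposition of regularly varying time series in star-shaped metric spaces. \emph{Extremes} \textbf{20}, 539--566.

\end{thebibliography}

\end{document}
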